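\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\a{\mathfrak a}
\def\b{\mathfrak b}
\def\m{\mathfrak m}
\def\n{\mathfrak n}
\def\p{\mathfrak p}
\def\q{\mathfrak q}
\def\e{\mathrm e}
\def\H{\mathrm H}
\def\calF{\mathcal F}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title[Dimension-free bounds for associated graded rings]{Dimension-free bounds for the associated graded rings of integrally closed ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

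\begin{abstract}
Let $I$ be an $\m$-primary ideal in a Cohen--Macaulay local ring $A$ of dimension $d$, let $G$ be its associated graded ring, and put $\rho=\e_1(I)-\e_0(I)+\ell_A(A/I)$. For integrally closed $I$, results of Itoh and of Ozeki and Rossi control the depth of $G$ when $\rho\le3$. We treat every value of $\rho$. We prove that $d-\depth G$, the regularity of $G$ and all the higher Hilbert coefficients are bounded in terms of $\rho$ alone. The bounds do not depend on the dimension, the multiplicity or the characteristic, which may be mixed. They hold for every ideal that equals its first coefficient ideal, and the reduction number of an arbitrary $\m$-primary ideal is bounded in the same way. The proof uses the theorem of Ananyan and Hochster. Examples show that the depth bound implies that theorem in turn, and that it cannot be polynomial in $\rho$.
\end{abstract}

\maketitle

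\section{Introduction and notation}

Let $(A,\m)$ be a Cohen--Macaulay local ring of dimension $d\ge1$ with infinite residue field $k$. We fix an $\m$-primary ideal $I$ and a minimal reduction $Q=(a_1,\dots,a_d)$ of $I$, and we write $\ell$ for length. The Hilbert series of $I$ has the form
$$HS_I(z)=\sum_{n\ge0}\ell(I^n/I^{n+1})z^n=\frac{h_I(z)}{(1-z)^d},\qquad h_I(z)\in\mathbb Z[z],$$
and $\e_i(I)=h_I^{(i)}(1)/i!$ are the Hilbert coefficients. We put
$$R=A[It],\qquad T=A[Qt],\qquad G=\mathrm G(I)=\bigoplus_{n\ge0}I^n/I^{n+1}.$$
The reduction number $r_Q(I)$ is the least $n$ with $I^{n+1}=QI^n$, and $\reg G$ is the Castelnuovo--Mumford regularity of $G$ with respect to $G_+$. The Sally module of Vasconcelos \cite{V} is $S=IR/IT$. Its rank is the number
$$\rho(I)=\e_1(I)-\e_0(I)+\ell(A/I),$$
which is non-negative by Northcott's inequality \cite{N}.

A long line of work asks what a small value of $\rho(I)$ says about $G$. If $\rho(I)=0$, then $I^2=QI$ and $G$ is Cohen--Macaulay \cite{H,O}. For arbitrary ideals this control of the depth is lost at once. Goto, Nishida and Ozeki \cite{GNO} showed that $\rho(I)=1$ allows $\depth G=0$ in every dimension. Kumashiro \cite{K} recently showed that, for each fixed value $\rho(I)\ge2$, the number of possible tuples $(\e_2(I),\dots,\e_d(I))$ grows faster than any polynomial in $d$.

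Integrally closed ideals behave better in the cases that have been examined. For them, Itoh \cite[Corollary 14]{I1} proved that $G$ is Cohen--Macaulay when $\rho(I)=1$. Ozeki and Rossi \cite[Corollaries 4.5 and 4.7]{OR} obtained $\depth G\ge d-1$ when $\rho(I)=2$ and $\depth G\ge d-2$ when $\rho(I)=3$. It is natural to ask whether this persists: is there, for every value of $\rho(I)$, a bound on $d-\depth G$ and a finite list of Hilbert series that serve in all dimensions? We show that there is, and for a wider class of ideals.

\begin{defn}
We call $I$ \emph{$\e_1$-closed} if no $\m$-primary ideal $J\supsetneq I$ satisfies both $\e_0(J)=\e_0(I)$ and $\e_1(J)=\e_1(I)$.
\end{defn}

This means that $I$ equals its first coefficient ideal in the sense of Shah \cite{Sh}. Integrally closed ideals are $\e_1$-closed, by Rees's multiplicity theorem. In particular $\m$ is $\e_1$-closed. Our main result is the following.

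\begin{thm}\label{main}
There is a non-decreasing function $\nu\colon\mathbb N\to\mathbb N$ such that the following assertions hold for all $A$, $I$ and $Q$ as above, where $\nu=\nu(\rho(I))$.
\begin{itemize}
\item[(1)] $r_Q(I)\le\nu$.
\end{itemize}
If $I$ is $\e_1$-closed, for instance integrally closed, then also:
\begin{itemize}
\item[(2)] $\depth G\ge d-\nu$ and $\reg G\le\nu$.
\item[(3)] We have
$$h_I(z)=\ell(A/I)+\{\e_0(I)-\ell(A/I)\}z-(1-z)K(z),$$
where $K\in\mathbb Z[z]$ has degree at most $\nu$ and coefficients of absolute value at most $\nu$. Hence only finitely many sequences $(\e_i(I))_{i\ge2}$ occur for a given $\rho(I)$, and $\e_i(I)=0$ for $i>\nu+1$.
\item[(4)] If $d>\nu$ and the scheme $\Proj G$ is Cohen--Macaulay, then $\depth G\ge d-1$.
\end{itemize}
\end{thm}

Every $\m$-primary ideal is contained, with colength at most $\rho(I)$, in an $\e_1$-closed ideal with the same $\e_0$ and $\e_1$ (Corollary \ref{closure}). So the unbounded behaviour found in \cite{GNO,K} always disappears after adjoining at most $\rho(I)$ elements to the ideal.

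The finiteness theorems of Srinivas and Trivedi \cite{ST} and of Rossi, Trung and Valla \cite{RTV} fix both the dimension and the multiplicity (or an extended degree). Theorem \ref{main} fixes neither. Concerning (1), Rossi \cite{R} proved $r_Q(I)\le\rho(I)+1$ for $d\le2$. Kumashiro \cite{K} proved the same inequality for all $d$ when $A$ contains a field of characteristic zero or of characteristic greater than $\rho(I)$. Our bound is much weaker than this one, and we do not settle Rossi's conjecture in the remaining cases. What (1) adds is a bound that holds in small and in mixed characteristic.

We deduce Theorem \ref{main} from a statement about the quotients of the Sally module introduced by Vaz Pinto \cite{VP}.

\begin{thm}\label{general}
Let $s\ge1$, and assume that $Q\cap I^j=QI^{j-1}$ for $1\le j\le s$. Put
$$\delta=\e_1(I)-\sum_{j=1}^s\ell(I^j/QI^{j-1}),\qquad c=\ell(I^{s+1}/QI^s).$$
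Then $\delta\ge0$, and $r_Q(I)$ is bounded by a function of $s$ and $\delta$. Moreover, there is an integer $\nu$, depending only on $s$, $\delta$ and $c$, with the following properties.
\begin{itemize}
\item[(i)] $\depth G\ge d-\nu$ and $\reg G\le\nu$.
\item[(ii)] $h_I(z)=h_s(z)-(1-z)K(z)$, where
$$h_s(z)=\sum_{n=0}^{s-1}\ell\Big(\frac{I^n+Q}{I^{n+1}+Q}\Big)z^n+\ell\Big(\frac{I^s+Q}{Q}\Big)z^s,$$
and $K\in\mathbb Z[z]$ has degree at most $\nu$ and coefficients of absolute value at most $\nu$.
\item[(iii)] If $d>\nu$ and $\Proj G$ is Cohen--Macaulay, then $\depth G\ge d-1$.
\end{itemize}
\end{thm}

For $s=1$ the hypothesis always holds, and $\delta=\rho(I)$. For $s=2$ it holds when $I$ is integrally closed \cite{H,I2}. In that setting $\delta=0$ is the extremal case of Elias and Valla \cite{EV}, and $\delta=1$ is the subject of \cite[Theorem 1.2]{OR}, where it is shown that $r_Q(I)=3$ and $\depth G\ge d-c$.

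The proofs rest on the solution of Stillman's conjecture by Ananyan and Hochster \cite{AH}. That theorem cannot be applied to $S$ directly, since neither the number nor the degrees of the generators of $S$ are known in advance. We enlarge $S$ to a saturation $E$, which is determined by $\rho(I)$ elements of degree at most $\rho(I)$, and we show that $E$ is bounded in every respect. The quotient $E/S$ is a module over $R$ with boundedly many generators, and a determinant argument bounds $r_Q(I)$. The only remaining freedom comes from the component $E_0$, which vanishes when $I$ is $\e_1$-closed.

Two ingredients come from earlier work. The determinant argument is the one that Rossi \cite{R} applied to Ratliff--Rush closures in dimension two. An embedding of $S$ in a free module over a polynomial ring was constructed by Kumashiro \cite{K} for rings with a coefficient field. We need a version over a coefficient ring.

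Section 2 contains the uniform bounds for graded modules that we need. Theorems \ref{main} and \ref{general} are proved in Section 3. Section 4 gives some consequences, among them a finiteness theorem for given multiplicity that is independent of the dimension. Our function $\nu$ is not explicit, and Section 5 explains why: the depth bound in Theorem \ref{main} implies Stillman's conjecture, and $\nu(7q^2)\ge q^q$ for all $q\ge1$.

\section{Preliminary Steps}

In this section $W$ is a discrete valuation ring with uniformizer $\pi$ and residue field $k$. We set
$$P=W[X_1,\dots,X_d],\qquad \p=\pi P,\qquad B=P/\p,\qquad D_h=P/\pi^hP,$$
with $\deg X_i=1$. To say that a quantity is \emph{bounded in terms of} certain integers means that it is at most a function of those integers. The function may not depend on $d$ or on $W$.

We use the following theorem. It is stated in \cite{AH} for algebraically closed fields, which is enough because Betti numbers do not change under field extension.

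\begin{thm}[{\cite[Theorem D]{AH}}]\label{AH}
Let $\a$ be an ideal of $B$ generated by at most $g$ forms of degree at most $g$. Then the sum of the Betti numbers of $\a$ and all the shifts in its minimal graded free resolution are bounded in terms of $g$.
\end{thm}

Let $M$ be a finitely generated graded $P$-module killed by a power of $\pi$. We write $\H_i(M)$ for its Koszul homology with respect to $X=X_1,\dots,X_d$, which has finite length. We put $\rk M=\ell(M_\p)$ and
$$K_M(z)=(1-z)^d\sum_n\ell(M_n)z^n=\sum_{i,n}(-1)^i\ell(\H_i(M)_n)z^n.$$
Thus $K_M(1)=\rk M$. Let $\|M\|$ be the least integer $b\ge0$ such that
$$\sum_i\ell(\H_i(M))\le b\quad\text{and}\quad\H_i(M)_n=0\ \text{ for all $i$ and all $|n|>b$.}$$
The following facts will be used freely.
\begin{itemize}
\item[(a)] In a short exact sequence, the value of $\|\cdot\|$ on any one term is at most the sum of its values on the other two.
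\item[(b)] If $b=\|M\|$, then $M$ is generated by at most $b$ homogeneous elements with degrees in $[-b,b]$. Therefore $\H_i(M)_n=0$ for $n<i-b$. So $\H_i(M)=0$ for $i>2b$, and $\depth M\ge d-2b$.
\item[(c)] A graded free $D_h$-module with a basis of at most $g$ elements, all with degrees in $[-g,g]$, has $\|\cdot\|\le gh$.
\end{itemize}
An element of a $P$-module is called \emph{torsion} if it is killed by an element of $P\setminus\p$. In a graded module the torsion elements form a graded submodule, and a homogeneous torsion element is killed by a form outside $\p$.

\begin{lem}\label{sub}
Let $F$ be a finitely generated graded free $D_h$-module, and let $M$ be a graded submodule of $F$.
\begin{itemize}
\item[(1)] $M$ has a filtration with $\rk M$ factors, each of the form $\a(-j)$, where $\a$ is a non-zero graded ideal of $B$ and $j$ is the degree of a basis element of $F$.
\item[(2)] Suppose that $h\le g$, that the basis elements of $F$ have degree at least $-g$, and that $M$ is generated by at most $g$ homogeneous elements of degree at most $g$. Then $\|M\|$ is bounded in terms of $g$.
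\end{itemize}
\end{lem}

\begin{proof}
The module $F$ has a filtration with factors $B(-j)$. Intersecting it with $M$ gives (1).

For (2), note that $\rk M\le g^2$. It is therefore enough to bound $\|M\|$ in terms of $g$ and $\rk M$, which we do by induction on $\rk M$. If $\rk M=0$, then $M=0$. Otherwise the top step of the filtration in (1) gives an exact sequence
$$0\to M'\to M\to\a(-j)\to0$$
with $\rk M'=\rk M-1$. Here $|j|\le g$, and $\a$ is generated by at most $g$ forms of degree at most $2g$. Since $\H_i(\a)=\Tor_i^B(\a,k)$, Theorem \ref{AH} bounds $\|\a(-j)\|$. The module $\H_0(M)$ has length at most $g^2$ and lives in degrees at most $g$. The exact sequence
$$\H_1(\a(-j))\to\H_0(M')\to\H_0(M)$$
now bounds the number and the degrees of the generators of $M'$. The induction hypothesis, applied with a larger $g$, bounds $\|M'\|$. We conclude by (a).
\end{proof}

Notice that Lemma \ref{sub} puts no restriction on the rank of $F$. Together with (a) and (c) it gives the next statement.

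\begin{cor}\label{ker}
Let $\varphi$ be a homomorphism of degree zero between graded free $D_h$-modules. Suppose that $h\le g$ and that both modules have bases of at most $g$ elements with degrees in $[-g,g]$. Then $\|\ker\varphi\|$ and $\|\operatorname{im}\varphi\|$ are bounded in terms of $g$. \qed
\end{cor}

The following proposition is the key to the proof of Theorem \ref{main}.

\begin{prop}\label{sat}
In the situation of Lemma \ref{sub}\,$(2)$, let $E/M$ be the torsion submodule of $F/M$. Then $\|E\|$ is bounded in terms of $g$.
\end{prop}

\begin{proof}
Put $D=D_h$, so that $E=F\cap M_\p$. We may discard the coordinates of $F$ on which $M$ vanishes, because $E$ vanishes on them too. Then all basis elements of $F$ have degrees in $[-g,g]$.

\emph{Step 1: $\|E\|$ is bounded in terms of $g$ and the number of basis elements of $F$.} Let
$$Z=\{\theta\in\Hom_D(F,D)\mid\theta(M)=0\}.$$
This is the kernel of evaluation at the generators of $M$. By Corollary \ref{ker} and (b), it is generated by a bounded number of homogeneous elements $\theta_1,\dots,\theta_n$ of bounded degrees. The ring $D_\p$ is self-injective, so $M_\p$ is the common kernel in $F_\p$ of the elements of $Z_\p$. Hence $E=\bigcap_i\ker\theta_i$, and Corollary \ref{ker} applies once more.

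\emph{Step 2: reduction to boundedly many coordinates.} For a set $J$ of coordinates let $F_J$ be the corresponding summand of $F$, and put
$$E_J=\{\xi\in M_\p\mid\xi_i\in D\ \text{for all } i\in J\}.$$
Every non-zero submodule of $F$ has positive rank. Choosing coordinates one at a time, so that the rank of the kernel drops at each step, we find a set $J_0$ with $|J_0|\le\rk M\le g^2$ such that $M\to F_{J_0}$ is injective. For $J\supseteq J_0$, the projection identifies $E_J/M$ with the torsion submodule of $F_J/M$. So Step 1 bounds $\|E_J\|$ in terms of $g$ and $|J|$. In particular $\|E_{J_0}/M\|$ is bounded in terms of $g$.

For a graded module $Y$ of rank zero put $\varepsilon(Y)=-K_Y'(1)$. This is the multiplicity of $Y$ in dimension $d-1$. It is a non-negative integer, it is additive, it is positive exactly when $Y$ is non-zero of dimension $d-1$, and it is at most $\|Y\|^2$.

Suppose that $J\supseteq J_0$ and $E_J\ne E$. Then $E_{J\cup\{i\}}\ne E_J$ for some coordinate $i$. Choose a form $f\notin\p$ with $fE_J\subseteq M$. The $i$th coordinate embeds $E_J/E_{J\cup\{i\}}$ in $f^{-1}D/D\cong D/fD$, which is Cohen--Macaulay of dimension $d-1$. Hence
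$$\varepsilon(E_{J\cup\{i\}}/M)<\varepsilon(E_J/M).$$
Starting from $J_0$, we therefore reach $E_J=E$ after adding at most $\varepsilon(E_{J_0}/M)$ coordinates. For this set $J$ the number $|J|$ is bounded in terms of $g$, and so is $\|E\|$.
\end{proof}

We also need to know that a failure of the Cohen--Macaulay property shows up in bounded codimension.

\begin{lem}\label{locus}
Let $M$ be a non-zero finitely generated graded $D_h$-module with $h\le g$, $\|M\|\le g$ and $\depth M<d$. Then there is a graded prime $\q$ of $D_h$, whose height is bounded in terms of $g$, such that $\depth M_\q<\operatorname{ht}\q$.
\end{lem}

\begin{proof}
Put $D=D_h$ and $q=d-\depth M$, so that $1\le q\le2g$. The ring $D$ is Gorenstein, and local duality gives $Y=\Ext^q_D(M,D)\ne0$. By (a), (b) and (c), the first $q+2$ terms of a minimal $D$-free resolution of $M$ have bounded ranks and shifts. Hence Corollary \ref{ker} and (a) bound $b=\|Y\|$.

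The non-zero Laurent polynomial $K_Y$ has exponents in $[-b,b]$. So it vanishes at $z=1$ to order at most $2b$, and $\dim Y\ge d-2b$. Let $\q$ be a minimal prime of $Y$ of maximal dimension. Then $\operatorname{ht}\q\le2b$ and $\Ext^q_{D_\q}(M_\q,D_\q)\ne0$. As $q\ge1$, we get $\depth M_\q<\operatorname{ht}\q$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $s$, $\delta$ and $c$ be as in Theorem \ref{general}. Completion changes neither the hypotheses nor the conclusions of Theorems \ref{main} and \ref{general}, so we assume that $A$ is complete. By Cohen's structure theorem there are a discrete valuation ring $W$ and a local homomorphism $W\to A$ inducing an isomorphism of residue fields. If $A$ contains a field, we take $W=k[[\pi]]$ and send $\pi$ to $0$. Lengths over $W$ and over $A$ agree. We let $P=W[X_1,\dots,X_d]$ act on graded $T$-modules through $X_i\mapsto a_it$.

Define $\calF_n=A$ for $n\le0$, $\calF_n=I^n$ for $1\le n\le s$, and $\calF_n=Q^{n-s}I^s$ for $n\ge s$. Consider the exact sequence of graded $T$-modules
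\begin{equation}\label{CUN}
0\to C\to U\to N\to0,
\end{equation}
where
$$C=\bigoplus_{n\ge0}I^{n+1}/\calF_{n+1},\qquad U=\bigoplus_{n\ge0}A/\calF_{n+1},\qquad N=\bigoplus_{n\ge0}A/I^{n+1}.$$
The module $C$ is Vaz Pinto's $C^{(s)}$, and it equals $S$ when $s=1$. We have
\begin{equation}\label{H0}
\H_0(C)=\bigoplus_{n\ge s}I^{n+1}/QI^n,
\end{equation}
so $C$ is finitely generated over $P$. The module $N=A[t]/IR$ is a module over $R$, and not only over $T$.

\begin{lem}\label{basic}
The following assertions hold.
\begin{itemize}
\item[(1)] $U$ is the union of finitely generated graded submodules $U_1\subseteq U_2\subseteq\cdots$, each killed by a power of $\pi$ and Cohen--Macaulay of dimension $d$, such that $U$ and all $U/U_j$ are torsion-free. In particular $\H_i(U)=0$ for $i>0$.
\item[(2)] $h_I(z)=h_s(z)-(1-z)K_C(z)$ and $\rk C=\delta$.
\end{itemize}
\end{lem}

\begin{proof}
Let $H=\bigoplus_{n\ge0}\calF_n/\calF_{n+1}$. It is killed by $Q$, hence by a power of $\pi$. The hypothesis of Theorem \ref{general} gives $Q\cap\calF_n=Q\calF_{n-1}$ for all $n\ge1$. Therefore
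$$\H_0(H)_n\cong(\calF_n+Q)/(\calF_{n+1}+Q).$$
So $H$ is finitely generated over $P$, and $\ell(\H_0(H))=\ell(A/Q)$. Since $Q^n\subseteq\calF_n\subseteq Q^{n-s}$ for $n\ge s$, we also have $\rk H=\e_0(Q)=\ell(A/Q)$. Thus $X$ is a regular sequence on $H$, and $K_H=h_s$. Being Cohen--Macaulay of dimension $d$, the module $H$ is torsion-free.

Put $U_j=\bigoplus_{n\ge0}\calF_{n+1-j}/\calF_{n+1}$. Then $U_0=0$ and $U_j/U_{j-1}\cong H(1-j)$ for $j\ge1$. This proves (1).

The Hilbert series of $U$ and $N$ are $h_s(z)/(1-z)^{d+1}$ and $h_I(z)/(1-z)^{d+1}$. Hence \eqref{CUN} gives the formula for $h_I$. Differentiating it at $z=1$, we get $\e_1(I)=h_s'(1)+\rk C$. Finally,
$$h_s'(1)=\sum_{j=1}^s\ell\big((I^j+Q)/Q\big)=\sum_{j=1}^s\ell(I^j/QI^{j-1}).\qedhere$$
\end{proof}

\begin{lem}\label{generic}
There is a submodule $M\subseteq C$, generated by at most $\delta$ homogeneous elements of degree less than $s+\delta$, such that $C/M$ is torsion.
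\end{lem}

\begin{proof}
Let $C^{[n]}$ be the $P$-submodule of $C$ generated by the elements of degree at most $n$. Then $C^{[s-1]}=0$, and for $n\ge s$ we have
$$L^{(n)}:=C^{[n]}/C^{[n-1]}\cong\bigoplus_{j\ge0}Q^jI^{n+1}/Q^{j+1}I^n.$$
Suppose that $\rk L^{(n)}=0$. Then some form $f\in P\setminus\p$, of degree $j$ say, satisfies $f(a)I^{n+1}\subseteq Q^{j+1}I^n$. Multiplying by $I$ shows that $f$ kills $L^{(n+1)}$, so $\rk L^{(n+1)}=0$.

The ranks of the modules $L^{(n)}$ add up to $\delta$. Hence $\rk L^{(n)}=0$ for $n\ge s+\delta$, and $C^{[s+\delta-1]}$ has rank $\delta$. Now choose homogeneous generators of $C^{[s+\delta-1]}$ one at a time, each of them raising the rank of the submodule generated so far.
\end{proof}

Let $N'$ be the torsion submodule of $N$, and let $E$ be its inverse image in $U$. Thus $C\subseteq E$ and $N'=E/C$. Since $P$ acts on $N$ through the commutative ring $R$, the module $N'$ is an $R$-submodule of $N$.

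\begin{prop}\label{E}
The module $E$ is a graded submodule of a finitely generated graded free $D_{\delta+1}$-module whose basis elements have non-negative degrees. The number $\|E\|$ is bounded in terms of $s$ and $\delta$.
\end{prop}

\begin{proof}
Take $M$ as in Lemma \ref{generic}. Then $E/M$ is the torsion submodule of $U/M$. Choose $j$ with $M\subseteq U_j$. As $U/U_j$ is torsion-free, we have $E\subseteq U_j$. The module $E$ is torsion-free of rank $\delta$, so it is killed by $\pi^h$, where $h=\delta+1$.

By Lemma \ref{basic}\,(1) and the Auslander--Buchsbaum formula, $U_j$ has a minimal graded free resolution
$$0\to F_1\to F_0\to U_j\to0$$
over $P$. Both free modules are generated in non-negative degrees. The snake lemma for multiplication by $\pi^h$ gives an exact sequence of graded modules
$$0\to(0:_{U_j}\pi^h)\to F_1/\pi^hF_1\to F_0/\pi^hF_0.$$
Thus $E$ embeds in $F=F_1/\pi^hF_1$. Both $(0:_{U_j}\pi^h)/E$ and $F_0/\pi^hF_0$ are torsion-free, so $F/E$ is torsion-free. Therefore $E/M$ is the torsion submodule of $F/M$, and Proposition \ref{sat} applies.
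\end{proof}

\begin{prop}\label{red}
We have $r_Q(I)\le2\|E\|+s$.
\end{prop}

\begin{proof}
Put $b=\|E\|$. Choose homogeneous generators $\xi_1,\dots,\xi_\mu$ of the $P$-module $N'$, with $\mu\le b$. Given $x_1,\dots,x_\mu\in I$, write
$$(x_it)\,\xi_i=\sum_{j=1}^\mu p_{ij}\xi_j,$$
where $p_{ij}\in P$ is homogeneous of degree $\deg\xi_i+1-\deg\xi_j$. The element
$$\det\big(\operatorname{diag}(x_1t,\dots,x_\mu t)-(p_{ij})\big)\in R$$
kills $N'$. A principal minor of $(p_{ij})$ of size $l\ge1$ is homogeneous of degree $l$, so it lies in $(X)P$. Hence the determinant is congruent to $x_1\cdots x_\mu t^\mu$ modulo $(X)R$. It follows that $I^\mu t^\mu$ kills $\H_1(N')$.

Let $n=b+s$, so that $\H_0(E)_n=0$. The natural map
$$I^{n+1}/QI^n=\H_0(C)_n\longrightarrow\H_0(U)_n=A/Q$$
factors through $\H_0(E)_n$. Hence $I^{n+1}\subseteq Q$. Next, since $\H_1(U)=0$, the module $\H_1(U/E)_n$ embeds in $\H_0(E)_n=0$. As $U/E=N/N'$, the map $\H_1(N')_n\to\H_1(N)_n$ is surjective.

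The exact sequence $0\to IR\to A[t]\to N\to0$ of $R$-modules gives an $R$-linear connecting map $\H_1(N)\to\H_0(IR)$. In degree $n$, its cokernel is the image of $\H_0(IR)_n=I^{n+1}/QI^n$ in $\H_0(A[t])_n=A/Q$, which is zero. So the $R$-linear map $\H_1(N')\to\H_0(IR)$ is surjective in degree $n$. Consequently $I^\mu t^\mu$ kills $\H_0(IR)_n$. This says that $I^{n+\mu+1}=QI^{n+\mu}$.
\end{proof}

\begin{lem}\label{square}
For all $n\ge0$ we have $\ell(I^{n+2}/QI^{n+1})\le\ell(I^{n+1}/QI^n)^2$.
\end{lem}

\begin{proof}
Let $v=\ell(I^{n+1}/QI^n)$. The module $I^{n+1}/QI^n$ is generated by $v$ products of $n+1$ elements of $I$. Taking one factor $y_i$ from each product, we get $I^{n+1}=QI^n+\sum_{i=1}^vy_iI^n$. Hence $I^{n+2}=QI^{n+1}+\sum_{i=1}^vy_iI^{n+1}$. So $I^{n+2}/QI^{n+1}$ is a quotient of $(I^{n+1}/QI^n)^{\oplus v}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Lemma \ref{basic}\,(2) shows that $\delta\ge0$. Propositions \ref{E} and \ref{red} bound $r_Q(I)$ in terms of $s$ and $\delta$. By \eqref{H0} and Lemma \ref{square}, the number and the degrees of the generators of $C$ over $P$ are then bounded in terms of $s$, $\delta$ and $c$. Since $C\subseteq E$, Proposition \ref{E} and Lemma \ref{sub}\,(2) bound $b=\|C\|$ in the same terms. Assertion (ii) follows from Lemma \ref{basic}\,(2), with $K=K_C$.

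(i) By \eqref{CUN} and Lemma \ref{basic}\,(1), $\H_i(N)$ embeds in $\H_{i-1}(C)$ for $i\ge1$. The natural surjections $A/I^{n+1}\to A/I^n$ give an exact sequence
$$0\to G\to N\to N(-1)\to0.$$
So for $i\ge1$ the module $\H_i(G)$ is an extension of a submodule of $\H_{i-1}(C)$ by a subquotient of $\H_i(C)(-1)$. Since $X$ generates a $G_+$-primary ideal up to radical, we obtain
\begin{equation}\label{depth}
\depth G\ge\min\{d,\ \depth C-1\}\ge d-2b-1.
\end{equation}
We also see that $\H_i(G)_n=0$ for $i\ge1$ and $n>b+1$. Further, $\H_0(G)_n=0$ for $n>r_Q(I)$. The regularity is computed by Koszul homology as
$$\reg G=\max\{n-i\mid\H_i(G)_n\ne0\}$$
(see \cite{BCV}). Hence $\reg G\le\max\{b,r_Q(I)\}$.

(iii) Suppose that $\Proj G$ is Cohen--Macaulay. Let $\q\supseteq\p$ be a graded prime of $P$ not containing $(X)$, and put $m=d-\dim P/\q$. The ring $G$ is equidimensional and catenary, and it is finite over $P$. So the primes of $G$ lying over $\q$ have height $m$, and they are points of $\Proj G$. Therefore the local cohomology modules $H^i_\q(G_\q)$ vanish for $i<m$.

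The module $N$ is the union of an ascending chain of submodules whose factors are shifts of $G$. Hence $H^i_\q(N_\q)=0$ for $i<m$. The same holds for $U$, by Lemma \ref{basic}\,(1). Now \eqref{CUN} gives $\depth C_\q\ge m$.

Assume that $d$ exceeds the bound which Lemma \ref{locus} provides for $g=\max\{b,\delta+1\}$. A graded prime of $D_{\delta+1}$ of height less than $d$ does not contain $(X)$. So that lemma shows that $C=0$ or $\depth C=d$. In either case $\depth G\ge d-1$ by \eqref{depth}.
\end{proof}

It remains to remove the dependence on $c$ for $\e_1$-closed ideals.

\begin{prop}\label{closed}
Let $s=1$. If $I$ is $\e_1$-closed, then $E_0=0$ and $\ell(I^2/QI)\le\|E\|$.
\end{prop}

\begin{proof}
For $n\ge1$ let $J_n$ be the set of all $x\in A$ such that $f(a)x\in I^{n+\deg f}$ for some form $f\in P\setminus\p$. Then $N'_n=J_{n+1}/I^{n+1}$. Since $\p$ is prime, $J_mJ_n\subseteq J_{m+n}$. Put $J=J_1$. We get
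$$I^{n+1}\subseteq J^{n+1}\subseteq J_{n+1}\qquad\text{for all } n\ge0.$$

By Proposition \ref{E} the torsion module $N'$ is finitely generated. So for $n\gg0$ the length $\ell(N'_n)$ is a polynomial in $n$ of degree at most $d-2$, and it is zero if $d=1$. Hence $J$ is a proper ideal with $\e_0(J)=\e_0(I)$ and $\e_1(J)=\e_1(I)$. As $I$ is $\e_1$-closed, $E_0=J/I=0$. It follows that
$$I^2/QI=C_1\subseteq E_1=\H_0(E)_1,$$
and the last module has length at most $\|E\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $s=1$. Then $\delta=\rho(I)$, $c=\ell(I^2/QI)$ and
$$h_1(z)=\ell(A/I)+\{\e_0(I)-\ell(A/I)\}z.$$
Assertion (1) is contained in Theorem \ref{general}. If $I$ is $\e_1$-closed, Propositions \ref{E} and \ref{closed} bound $c$ in terms of $\rho(I)$. So (2), (3) and (4) follow from (i), (ii) and (iii) of Theorem \ref{general}. For the last sentence of (3), note that $\e_i(I)=K^{(i-1)}(1)/(i-1)!$ when $i\ge2$. Finally, we may enlarge $\nu$ to make it non-decreasing.
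\end{proof}

\section{Consequences}

We first apply Theorem \ref{main} to an arbitrary $\m$-primary ideal.

\begin{cor}\label{closure}
Let $\rho=\rho(I)$. There is an $\m$-primary ideal $J\supseteq I$ with
$$\ell(J/I)\le\rho,\qquad\e_0(J)=\e_0(I),\qquad\e_1(J)=\e_1(I),$$
such that $\depth\mathrm G(J)\ge d-\nu(\rho)$ and $\reg\mathrm G(J)\le\nu(\rho)$.
\end{cor}

\begin{proof}
Let $J\supseteq I$ be maximal among the $\m$-primary ideals having the same $\e_0$ and $\e_1$ as $I$. Then $J$ is $\e_1$-closed, and $0\le\rho(J)=\rho-\ell(J/I)$. Apply Theorem \ref{main} to $J$.
\end{proof}

For ideals that are not $\e_1$-closed, a single length decides whether $G$ is close to being Cohen--Macaulay.

\begin{cor}\label{iff}
We always have
$$\ell(I^2/QI)\le\rho(I)\cdot\max\{1,\ d-\depth G\}.$$
Consequently, in any family of pairs $(A,I)$ on which $\rho(I)$ is bounded, $d-\depth G$ is bounded if and only if $\ell(I^2/QI)$ is bounded.
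\end{cor}

\begin{proof}
Take $s=1$. By Lemma \ref{basic}\,(2), the polynomial $h_I$ determines $K_S$. Hence it determines $\rho(I)=K_S(1)$ and also $\ell(I^2/QI)$, which is the coefficient of $z$ in $K_S$.

Let $q=\max\{1,d-\depth G\}$. Since $k$ is infinite, there are $d-q$ elements of $I$ whose initial forms are a $G$-regular sequence of degree one. Factoring them out does not change $h_I$, so we may assume that $d=q$. By Proposition \ref{E} and Lemma \ref{sub}\,(1), the module $S$ has a filtration with $\rho(I)$ factors $\a(-j)$, where $j\ge0$. Each factor has length at most $d$ in degree one. This proves the inequality, and with it the ``only if'' part. The ``if'' part is Theorem \ref{general}.
\end{proof}

The next result removes the dimension from the finiteness theorem of Srinivas and Trivedi \cite{ST}.

\begin{cor}\label{mult}
Fix $e\ge1$, and consider all Cohen--Macaulay local rings $A$ of positive dimension with infinite residue field and all $\m$-primary ideals $I$ with $\e_0(I)=e$. Only finitely many polynomials $h_I(z)$ occur. Moreover, $\dim A-\depth G$ and $\reg G$ are bounded by a function of $e$.
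\end{cor}

\begin{proof}
We have $\ell(A/I)\le e$, and $\rho(I)\le\e_1(I)\le\binom e2$ by \cite{KM}. Lemma \ref{square} with $n=0$ gives $\ell(I^2/QI)\le\ell(I/Q)^2\le e^2$. Now apply Theorem \ref{general} with $s=1$.
\end{proof}

Lastly, we extend the qualitative part of \cite[Theorem 1.2]{OR} from $\delta=1$ to every $\delta$. The bounds here are independent of $\ell(I^2/QI)$, and so of $\rho(I)$.

\begin{cor}
Let $I$ be integrally closed, and define $\delta\ge0$ by
$$\e_1(I)=\e_0(I)-\ell(A/I)+\ell(I^2/QI)+\delta.$$
Then $r_Q(I)$ is bounded by a function of $\delta$. The numbers $d-\depth G$, $\reg G$ and $|\e_i(I)|$ for $i\ge3$ are bounded by a function of $\delta$ and $\ell(I^3/QI^2)$.
\end{cor}

\begin{proof}
We have $Q\cap I^2=QI$ by \cite{H,I2}. So Theorem \ref{general} applies with $s=2$. The polynomial $h_2$ has degree at most two, so it does not contribute to $\e_i(I)$ for $i\ge3$.
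\end{proof}

\section{An Example}

We now show that Stillman's problem occurs inside the tangent cones of Cohen--Macaulay local rings. The construction is a variant of those in \cite[Section 5]{OR} and \cite[Section 4]{K}, arranged so that the ideal is the maximal ideal.

\begin{thm}\label{ex}
Let $B=k[Z_1,\dots,Z_d]$, and let $\a=(f_1,\dots,f_b)$ be generated by $b\ge1$ non-zero forms of positive degrees $n_1,\dots,n_b$. Then there is a Cohen--Macaulay local ring $(A,\m)$ of dimension $d$ with
$$\rho(\m)=1+\sum_{j=1}^b\binom{n_j+1}{2}\quad\text{and}\quad\depth\mathrm G(\m)=\depth B/\a.$$
\end{thm}

\begin{proof}
Let $\Lambda=k[[Z_1,\dots,Z_d]]$, with maximal ideal $\n$. In $\Lambda[Y,V_1,\dots,V_b]$ put
$$\mathfrak c=(Y^2)+(YV_j\mid1\le j\le b)+(V_iV_j\mid i\ne j),$$
and define
$$A=\Lambda[Y,V_1,\dots,V_b]\big/\big(\mathfrak c+(V_j^{n_j+2}-f_jY\mid1\le j\le b)\big).$$
Lower case letters denote images in $A$.

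The defining ideal contains every $V_j^{n_j+3}$. Modulo $\mathfrak c$ and these powers, the polynomial ring is $\Lambda$-free on $1$, $Y$ and the $V_j^l$ with $1\le l\le n_j+2$. In that quotient the elements $V_j^{n_j+2}-f_jY$ are killed by $Y$ and by all $V_i$, and they form part of a basis. Hence $A$ is $\Lambda$-free with basis
$$1,\qquad y,\qquad v_j^l\quad(1\le j\le b,\ 1\le l\le n_j+1).$$
The ideal $\b=(y,v_1,\dots,v_b)$ is nilpotent. So $A$ is a Cohen--Macaulay local ring of dimension $d$, with maximal ideal $\m=\n A+\b$.

For $i\ge2$, the ideal $\b^i$ is spanned over $\Lambda$ by the basis elements $v_j^l$ with $l\ge i$ and by the elements $f_jy$ with $n_j+2\ge i$. Put $\n^i=\Lambda$ for $i\le0$, and let $\a_i$ denote the component of $\a$ of degree $i$. Expanding $\m^n=\sum_i\n^{n-i}\b^i$, we find
$$\m^n=\n^n\oplus\bigoplus_{j,l}\n^{n-l}v_j^l\oplus(\n^{n-1}+\a_{n-2})y.$$
Therefore, as a graded $B$-module,
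$$\mathrm G(\m)\cong B\oplus\bigoplus_{j=1}^b\bigoplus_{l=1}^{n_j+1}B(-l)\oplus(B/\a)(-1)\oplus\a(-2).$$
Since $\depth\a\ge\depth B/\a$, we get $\depth\mathrm G(\m)=\depth B/\a$. The decomposition also gives
$$h_\m(z)=1+\sum_{j=1}^b\sum_{l=1}^{n_j+1}z^l+z^2+z(1-z)K_{B/\a}(z).$$
The last term vanishes to order two at $z=1$, because $\a\ne0$. Hence
$$\rho(\m)=h_\m'(1)-h_\m(1)+1=1+\sum_{j=1}^b\sum_{l=1}^{n_j+1}(l-1),$$
which is the stated value.
\end{proof}

\begin{cor}\label{lower}
Let $\nu$ be a non-decreasing function such that $\depth\mathrm G(\m)\ge d-\nu(\rho(\m))$ for all Cohen--Macaulay local rings $(A,\m)$ as in Section 1.
\begin{itemize}
\item[(1)] If $\a$ is generated by $b$ forms of degree at most $n$ in a polynomial ring $B$ over a field, then $\operatorname{pd}_BB/\a\le\nu\big(1+b\binom{n+1}{2}\big)$.
\item[(2)] $\nu(7q^2)\ge q^q$ for all $q\ge1$. In particular $\nu$ is not bounded by a polynomial.
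\end{itemize}
\end{cor}

\begin{proof}
For (1) we may assume that $\a$ is non-zero and proper, and we may enlarge the field. Then use Theorem \ref{ex} and the Auslander--Buchsbaum formula.

For (2) we use a variant of McCullough's ideals \cite{M}. Put $b=q^2$. Let $B$ have variables $x_1,\dots,x_b$, together with one variable $y_J$ for each subset $J\subseteq\{1,\dots,b\}$ with $q$ elements. Write $x_J=\prod_{i\in J}x_i$, and set
$$\a=(x_1^2,\dots,x_b^2,f),\qquad f=\sum_Jy_Jx_J.$$
The monomial $x_1\cdots x_b$ does not lie in $\a$, as we see by setting all $y_J$ equal to zero. Modulo $\a$ it is killed by each $x_i$. It is also killed by each $y_J$, because
$$f\cdot\prod_{i\notin J}x_i\equiv y_Jx_1\cdots x_b\pmod{(x_1^2,\dots,x_b^2)}.$$
Thus $\depth B/\a=0$. The ring of Theorem \ref{ex} then has
$$d-\depth\mathrm G(\m)=q^2+\binom{q^2}{q}\ge q^q,\qquad\rho(\m)=1+3q^2+\binom{q+2}{2}\le7q^2.\qedhere$$
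\end{proof}

In particular, the estimate $\depth G\ge d-\rho(I)+1$, which holds for integrally closed ideals with $1\le\rho(I)\le3$ by \cite{I1,OR}, has no linear or polynomial continuation to larger values of $\rho(I)$.

\end{document}
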